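\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\title{The local circuit complexity of Fermi seas and of free-fermion ground states in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many nearest-neighbour gates are needed to prepare a ground state of free fermions on a cube of side $L$ in $\Z^d$, $d\ge2$. For a Fermi sea whose Fermi surface has finite Minkowski content we determine the number of Gaussian gates up to a constant factor, uniformly in the error. For a fixed error it is of order $L^d\log^2L$, whereas the fermionic Fourier transform uses $L^{d+1}$ gates. Non-Gaussian gates can save at most one logarithm, and forbidding ancillas costs at most one. In the plane we also construct circuits of nearly linear size for every finite range hopping Hamiltonian, without translation invariance and with a polylogarithmic dependence on the spectral gap.
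\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local fermionic circuits}
Let $d\ge2$ be fixed, let $L\ge4$ be a power of two, and put $\Lambda=\{0,\dots,L-1\}^d$ and $N=L^d$. Each site of $\Lambda$ carries $s$ fermionic modes, so the one-particle space is $\ell^2(\Lambda;\Cm^s)$. For an orthogonal projection $Q$ on this space, $\psi_Q$ denotes the Slater determinant in which the range of $Q$ is occupied and its kernel is empty. The main example is the ground state of
\[
H=\sum_{x,y}h_{xy}a_x^*a_y,
\]
for which $Q$ is the spectral projection of $h$ onto the negative half-line.

A \emph{gate} is a parity preserving unitary acting on two modes located at the same site or at neighbouring sites. It is \emph{Gaussian} if it is generated by a Hamiltonian quadratic in the creation and annihilation operators. It is a \emph{rotation} if this Hamiltonian also conserves the particle number, so rotations correspond to $2\times2$ unitaries acting on two one-particle coordinates.

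A circuit is a sequence of gates applied to a state in which every mode is either empty or occupied. It may use additional modes, called \emph{ancillas}, which are attached to the sites and discarded at the end. If $\varrho$ is the resulting state of the original modes, the circuit prepares $\psi_Q$ with \emph{error} $1-\langle\psi_Q,\varrho\psi_Q\rangle$. This is an error for the whole state and not an error per site. We count gates on fermionic modes and do not discuss encodings into qubits.

Every Slater determinant can be prepared with $O(N^2)$ rotations \cite{Wecker,Kivlichan,Jiang}, and a parameter count shows that this is optimal for generic $Q$; see also \cite{Langer} for optimal Gaussian circuits on a line. Ground states of local Hamiltonians with a gap independent of $L$ are much cheaper, see for instance \cite{Reset}. Our subject is the gapless case, which includes metals. These states are the usual input of quantum simulations of the Hubbard model \cite{Wecker,Jiang}, and the question is whether they can be prepared with a nearly linear number of local gates.

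\subsection{Case of a Fermi sea}
Let $s=1$ and identify $\Lambda$ with $\Z_L^d$. For $\xi\in\Z_L^d$ put $e_\xi(x)=N^{-1/2}e^{2\pi i\xi\cdot x/L}$. Given a subset $B$ of the torus $\T^d=\R^d/\Z^d$, let
\[
B_L=\{\xi\in\Z_L^d:\xi/L\in B\}
\]
and let $Q_B$ be the projection onto the span of $e_\xi$, $\xi\in B_L$. The state $\psi_B=\psi_{Q_B}$ is the Fermi sea with Fermi surface $\partial B$.

\begin{definition}
We call $B$ admissible if both $B$ and its complement have non-empty interior and there is a constant $C_B$ such that
\[
|\{k\in\T^d:\dist(k,\partial B)<t\}|\le C_Bt\qquad\text{for all }t>0.
\]
\end{definition}

For example, every non-trivial domain with Lipschitz boundary is admissible. No convexity, symmetry or condition on the curvature is required. In this subsection the implied constants depend only on $d$ and $B$.

\begin{theorem}\label{sharp}
Let $B$ be admissible, let $L$ be large enough and let $0\le\eps\le\frac12$. Put $K=\min(L,\log(L/\eps))$. The least number $\mathcal C_L(B,\eps)$ of Gaussian gates in a circuit preparing $\psi_B$ with error at most $\eps$ satisfies
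\[
\mathcal C_L(B,\eps)\asymp L^d\,K\log\left(\frac{2L}{K}\right).
\]
The upper bound is attained with rotations and a bounded number of ancillas per site. The lower bound holds for any number of ancillas.
\end{theorem}

Thus the complexity is of order $L^d\log^2L$ for a fixed or polynomially small error, and it reaches $L^{d+1}$ only when the error is exponentially small. The next two results show how much depends on the model.

\begin{theorem}\label{any gates}
Let $B$ be admissible and let $L$ be large enough. Every circuit, Gaussian or not, which prepares $\psi_B$ with error at most $\frac12$ has $\gtrsim L^d\log L$ gates.
\end{theorem}

\begin{theorem}\label{no ancillas}
Let $B$ be admissible and $0<\eps\le\frac12$. There is a circuit without ancillas which consists of
\[
O\left(L^d\log^2(L)\log(L/\eps)\right)
\]
rotations and prepares $\psi_B$ with error at most $\eps$.
\end{theorem}

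The standard way to prepare $\psi_B$ is the fermionic Fourier transform \cite{VCL,Ferris}. It needs $O(N\log N)$ gates if they may act at any distance, but with local gates it costs $O(L^{d+1})$; for $d=2$ this is the $O(N^{3/2})$ algorithm of Jiang, Sung, Kechedzhi, Smelyanskiy and Boixo \cite{Jiang}. To our knowledge this was the best bound available for a curved Fermi surface.

Evenbly and Vidal \cite{EV1,EV2} proposed, on the basis of entropy estimates and numerical experiments, that Fermi seas are described by branching renormalization circuits. Haegeman, Swingle, Walter, Cotler, Evenbly and Scholz \cite{Haegeman} proved such a statement for the half-filled square lattice by means of wavelets. Their construction depends on the fact that this Fermi surface is flat, so that the correlations factorize. The circuit in Theorem \ref{no ancillas} applies to every admissible $B$ and has the expected branching pattern, with $O(2^{j(d-1)})$ decoupled branches at the length scale $2^j$. However, its layers are sequential sweeps rather than circuits of bounded depth.

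Theorem \ref{any gates} combines the logarithmic violation of the area law \cite{Wolf,GK} with the known idea of summing entanglement over parallel cuts \cite{Eisert}. We do not know whether non-Gaussian gates can really save the logarithm which separates it from Theorem \ref{sharp}.

\subsection{General Hamiltonians}
We say that $h$ has range $r_0$ if $h_{xy}=0$ whenever the distance between the sites $x$ and $y$ in $\Z_L^d$ exceeds $r_0$. This covers both open and periodic boundary conditions. In this subsection the implied constants depend only on $d$, $s$ and $r_0$.

\begin{theorem}\label{general}
Let $h$ be self-adjoint of range $r_0$, with spectrum contained in $[-1,-\Delta]\cup[\Delta,1]$ for some $0<\Delta\le1$. Let $0<\eps\le\frac12$ and put $M=\log(2/\Delta)\log(L/\eps)$. The ground state of $H$ can be prepared with error at most $\eps$ by a circuit of rotations without ancillas, which has
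\begin{enumerate}
\item $O(L^2M^2\log L)$ gates and depth $O(LM)$ if $d=2$,
\item $O(L^{2d-2}M^2)$ gates if $d\ge3$.
\end{enumerate}
\end{theorem}

If only the energy matters then no gap is needed.

\begin{corollary}\label{energy}
Let $d=2$ and let $h$ be self-adjoint of range $r_0$ with $\|h\|\le1$. For $0<\eps\le\frac12$ there is a circuit of $O(L^2\log^5(L/\eps))$ rotations whose output has total energy within $\eps$ of the ground state energy of $H$.
\end{corollary}

In the plane this lowers the general bound $O(N^2)$ to $N$ times a power of the logarithm. For $d=3$ we only get $N^{4/3}$ times such a power, and we do not know if this is optimal. The closest earlier results are one-dimensional. Fishman and White \cite{FW} proposed to remove almost pure modes of the correlation matrix one after another. Kressner and \v{S}u\v{s}njara \cite{KS} used rational approximation to show that spectral projections of banded matrices have hierarchical low-rank structure. Our proof combines these two ideas with nested dissection.

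\subsection{Proof strategy}
For the upper bound in Theorem \ref{sharp} we cover $B$ by a Whitney decomposition and stop it at cubes of side comparable to $K/L$. Kulikov and Larsen \cite{KL} used a Whitney decomposition with this stopping scale to count the intermediate eigenvalues of time-frequency localization operators, and our count of cubes is the same as theirs.

A frequency cube of side about $2^{-j}$ can be moved onto a sublattice with spacing $2^j$. Because the cube is separated from $\partial B$, a filter of length $O(K)$ then suffices to fill it, regardless of $j$. There are $O(2^{j(d-1)})$ such cubes, each has $N2^{-jd}$ modes, and each rotation on the sublattice costs $O(2^j)$ gates. Hence every scale contributes $O(NK)$ gates.

The difficulty is that a curved surface passes through the transition band of any short filter, so the cubes cannot be decoupled from each other. We do not try to decouple them. Instead we treat them one at a time and undo each filter after use. The cubes are filled from occupied ancillas, so filling a frequency twice does no harm and no partition of unity is needed.

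The one-dimensional ingredients are stated below. In them $n\ge2$ is a power of two, $0<\delta<\frac12$, the sites $0,\dots,n-1$ form a path, and $|t|_n=\dist(t,n\Z)$. We identify both the even and the odd sites with $\Z_{n/2}$, and write $e_\xi$ and $e'_\xi$ for the normalized plane waves on $\Z_n$ and $\Z_{n/2}$.

\begin{lemma}\label{filters}
For every $\theta\in\R$ there are unitaries $W$ and $V$, each a product of $O(n\log\frac1\delta)$ rotations, with the following properties.
\begin{enumerate}
\item $W$ acts on $\ell^2(\Z_n)$, and the restriction of $We_\xi$ to the even sites is $a(\xi)e'_\xi$, where $|a(\xi)|^2\ge1-\delta$ if $|\xi-\theta|_n\le n/8$.
\item $V$ acts on $\ell^2(\Z_n)\oplus\ell^2(\Z_n)$, and its upper left block is a Fourier multiplier $b(\xi)$, where $|b(\xi)|^2\ge1-\delta$ if $|\xi-\theta|_n\le n/8$ and $|b(\xi)|^2\le\delta$ if $|\xi-\theta|_n\ge n/4$.
\end{enumerate}
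\end{lemma}

For Theorem \ref{no ancillas} we use an ideal filter instead. It decouples the cubes exactly, at the price of one more logarithm.

\begin{lemma}\label{splitter}
Let $F_n$ be the unitary which sends $e_\xi$ to $e'_\xi$ placed on the even sites if $0\le\xi<n/2$, and to $e'_\xi$ placed on the odd sites if $n/2\le\xi<n$. There is a product of $O(n\log n\log\frac1\delta)$ rotations which is within $\delta$ of $F_n$ in the operator norm.
\end{lemma}

For the lower bound we cut $\Lambda$ in half. A Gaussian gate which crosses the cut increases the rank of the correlations between the halves by a bounded amount. So we need many singular values of an off-diagonal block of $Q_B$ to be not too small, and we get them from Cauchy's determinant. Their number has the same form as the size of the plunge region in \cite{KL}. There are $L$ parallel cuts, and this gives the remaining factor.

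\section{Previous results on Gaussian states and circuits}\label{prelim}
Here we collect the standard facts that we use.

\subsection{Correlation matrices}
The correlation matrix of a state is $\gamma_{xy}=\langle a_y^*a_x\rangle$. It satisfies $0\le\gamma\le1$, and a product of rotations with one-particle matrix $u$ replaces it by $u\gamma u^*$.

Fix a projection $Q$. Let $b_k$ run over the annihilation operators of an orthonormal basis of $\ker Q$ and the creation operators of an orthonormal basis of the range of $Q$. The operator $\mathcal N=\sum b_k^*b_k$ has non-negative integer eigenvalues and its kernel is spanned by $\psi_Q$. Its expectation is $\nu=\Tr\,(1-2Q)(\gamma-Q)$. By Markov's inequality,
\begin{equation}\label{markov}
1-\langle\psi_Q,\varrho\psi_Q\rangle\le\nu\le sN\|\gamma-Q\|.
\end{equation}

For Gaussian circuits there is a converse. We refer to \cite{BLS} for the following facts. The output of a Gaussian circuit satisfies Wick's theorem. Its generalized correlation matrix
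\[
\mathcal G=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix},\qquad\alpha_{xy}=\langle a_ya_x\rangle,
\]
satisfies $0\le\mathcal G\le1$, whence $\alpha\alpha^*\le\gamma-\gamma^2$. A Gaussian gate conjugates $\mathcal G$ by a unitary which acts on the four coordinates belonging to its two modes.

Let $\gamma',\alpha'$ be the corresponding matrices for the operators $b_k$. By Wick's theorem the variance of $\mathcal N$ is $\Tr(\gamma'-\gamma'^2)+\Tr\alpha'\alpha'^*\le2\nu$. If the error is at most $\eps\le\frac12$, then the Cauchy--Schwarz inequality gives $\nu^2\le\eps(\nu^2+2\nu)$, and so $\nu\le4\eps$. Since $\gamma^2\le\gamma$, the Hilbert--Schmidt norm satisfies
\begin{equation}\label{converse}
\|\gamma-Q\|_2^2\le\Tr(\gamma-2\gamma Q+Q)=\nu\le4\eps.
\end{equation}

\subsection{Moving and mixing modes}
Every unitary on $m$ modes arranged along a path is a product of $O(m^2)$ rotations, in depth $O(m)$ \cite{Kivlichan}. A transposition of two modes is a rotation. Therefore a $2\times2$ unitary on two modes at distance $\ell$ costs $O(\ell)$ gates: we swap one mode towards the other and afterwards swap it back, which restores all the modes in between. Finally, every permutation of the vertices of a product of paths can be realized by layers of disjoint transpositions of neighbours, with the number of layers at most a constant times the sum of the lengths of the paths \cite{ACG}.

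\subsection{Rational functions}
The following construction goes back to Newman \cite{Newman}. For $0<\Delta\le1$ and an integer $m\ge1$ put
\[
\phi(t)=\prod_{j=0}^{\lceil\log_2(1/\Delta)\rceil}(t+2^{-j})^m.
\]
For $t\in[\Delta,1]$ all the ratios $|t-2^{-j}|/(t+2^{-j})$ are at most $1$, and one of them is at most $\frac13$. Hence
\begin{equation}\label{newman}
\left|\frac{\phi(-t)}{\phi(t)}\right|\le3^{-m}\quad\text{for }\Delta\le t\le1,\qquad\deg\phi\lesssim m\log(2/\Delta).
\end{equation}

The next bound is familiar from the theory of displacement rank, see \cite{BT,KS}. If $f=u/v$, where $u,v$ are polynomials of degree at most $n$ and $v(A)$ is invertible, then
\begin{equation}\label{bezout}
\rank[P,f(A)]\le n\rank[P,A].
\end{equation}
Indeed, write $v(x)u(y)-u(x)v(y)=(y-x)\sum_{k,l<n}\beta_{kl}x^ky^l$. Then
\[
v(A)[P,f(A)]v(A)=\sum_{k,l<n}\beta_{kl}A^k[P,A]A^l,
\]
and the range of this operator lies in the sum of the ranges of $A^k[P,A]$, $k<n$.

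\section{Upper bounds for a Fermi sea}
Put $n_j=L2^{-j}$ and $\Lambda_j=\Lambda\cap2^j\Z^d$. We identify $\Lambda_j$ with $\Z_{n_j}^d$ and denote its normalized plane waves by $e_\xi^j$. They depend only on $\xi$ modulo $n_j$.

\subsection{Circuits with ancillas}
We prove the upper bound in Theorem \ref{sharp}. If $K>L/2$, we apply the discrete Fourier transform along all lines in each of the $d$ directions. This prepares $\psi_B$ exactly with $O(L^{d+1})$ rotations. So we assume that $K\le L/2$, and then $K=\log(L/\eps)$. Let $J$ be the largest integer with $n_J\ge\max(K,4)$, so that
\[
n_J\lesssim K,\qquad J+1\lesssim\log(2L/K).
\]
We will use Lemma \ref{filters} with $\delta=c\eps^2N^{-8}$, where $c=c(d)>0$ is small. Note that $\log\frac1\delta\lesssim K$.

\medskip\noindent\emph{The cubes.}
For $0\le j\le J$ we partition $\Z_L^d$ into dyadic cubes of side $n_j/4$, which we call the cubes of generation $j$. Let $\theta_q$ be the centre of such a cube $q$, and let $2q$ be the set of frequencies at $\ell^\infty$-distance less than $n_j/4$ from $\theta_q$. The points of $2q$ are distinct modulo $n_j$, and $2q\subset2q'$ if $q'$ is the parent of $q$.

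We call $q$ \emph{full} if $2q\subset B_L$, \emph{empty} if $q\cap B_L=\varnothing$, and \emph{mixed} otherwise. If $q$ is mixed, then $2q$ meets both $B_L$ and its complement. Hence the corresponding solid cube in $\T^d$, which has volume $2^{-d(j+2)}$, lies within distance $O(2^{-j})$ of $\partial B$. By admissibility there are $O(2^{j(d-1)})$ mixed cubes of generation $j$.

We form a forest by starting from the cubes of generation $0$, subdividing every mixed cube of generation less than $J$, and deleting the empty cubes. It has $O(2^{j(d-1)})$ cubes of generation $j$. Its leaves are full cubes and mixed cubes of generation $J$. They are disjoint and cover $B_L$.

\medskip\noindent\emph{Moving a cube to a sublattice.}
For a cube $q$ of generation $j\ge1$, let $W_q$ be the tensor product of $d$ unitaries from part (1) of Lemma \ref{filters}, with $n=n_{j-1}$ and with $\theta$ running over the coordinates of $\theta_q$. It acts on the modes of $\Lambda_{j-1}$ and leaves the other modes alone. It costs $O(Kn_j^d2^j)$ gates. The restriction of $W_qe_\xi^{j-1}$ to $\Lambda_j$ is a multiple of $e_\xi^j$, and for $\xi\in2q$ the squared modulus of the coefficient is at least $1-d\delta$.

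If $q_0\supset q_1\supset\dots\supset q_j=q$ is the chain of ancestors of $q$, we put $\mathcal W_q=W_{q_j}\cdots W_{q_1}$, with $\mathcal W_q=1$ for $j=0$. Let $T_q:\ell^2(\Lambda)\to\ell^2(\Lambda_j)$ be $\mathcal W_q$ followed by the restriction to $\Lambda_j$. Then $T_qT_q^*=1$. Since the sets $2q_i$ are nested,
\begin{equation}\label{overlap}
|\langle T_qe_\xi,e_\xi^j\rangle|^2\ge1-dj\delta,\qquad\xi\in2q.
\end{equation}

\medskip\noindent\emph{Filling a leaf.}
For each leaf $q$ of generation $j$ we take $d+1$ new layers of ancillas. Each layer is indexed by $\Lambda_j$ and is initially occupied. We will define a unitary $R_q$ on $\Lambda_j$ and these layers, whose block from $\ell^2(\Lambda_j)$ to itself is $1-G_q$. Here $G_q$ is a Fourier multiplier with symbol $0\le g_q\le1$.

Suppose that $q$ is full. For $i=1,\dots,d$ let $V_i$ be the unitary from part (2) of Lemma \ref{filters}, with $n=n_j$ and $\theta=(\theta_q)_i$. It acts in the $i$-th direction on $\Lambda_j$ and the $i$-th layer. The block of $V=V_d\cdots V_1$ on $\ell^2(\Lambda_j)$ is the multiplier $\prod b_i(\xi_i)$. Let $\Sigma$ exchange $\Lambda_j$ with the last layer, and put $R_q=V^*\Sigma V$. Then $g_q(\xi)=\prod|b_i(\xi_i)|^2$. Thus $g_q\ge1-d\delta$ on $q$, and $g_q\le\delta$ on the residues which are not represented in $2q$.

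Suppose that $q$ is mixed, so that $j=J$. We put $R_q=V^*\Sigma V$, where now $V$ is the discrete Fourier transform on $\Lambda_J$ and $\Sigma$ exchanges with ancillas only the modes indexed by the residues of $q\cap B_L$. Then $g_q$ is the indicator of these residues.

The leaves of generation $j$ need $O(2^{j(d-1)})$ ancillas for each $x\in\Lambda_j$. For $j=0$ we place them at $x$. For $j\ge1$ we spread them evenly over the $2^{j(d-1)}$ sites of $x+[0,2^j)^d$ whose first coordinate is $x_1+2^{j-1}$. Different $j\ge1$ use different sites, so every site carries a bounded number of ancillas. Every ancilla is at distance $O(2^j)$ from its point of $\Lambda_j$. Consequently $R_q$ costs $O(Kn_j^d2^j)$ gates for a full leaf, and $O(n_J^{d+1}2^J)=O(Kn_J^d2^J)$ gates for a mixed leaf.

\medskip\noindent\emph{The circuit.}
We start with all the modes of $\Lambda$ empty and apply $\mathcal W_q^*R_q\mathcal W_q$ for all the leaves $q$, taken in depth-first order. The factors belonging to the common ancestors of two consecutive leaves cancel. After these cancellations, each $W_q$ and each $W_q^*$ occurs once. The number of gates is therefore
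\[
\lesssim\sum_{j=0}^J2^{j(d-1)}Kn_j^d2^j=(J+1)KL^d\lesssim L^dK\log(2L/K).
\]

It remains to estimate the error. The block of $\mathcal W_q^*R_q\mathcal W_q$ on $\ell^2(\Lambda)$ is the contraction
\[
C_q=1-T_q^*G_qT_q.
\]
The ancillas of $q$ are occupied until they are used, so they do not contribute to the matrix of holes. Hence this step replaces the matrix $1-\gamma$ of the modes of $\Lambda$ by $C_q(1-\gamma)C_q^*$. At the end we have $1-\gamma=AA^*$, where $A$ is the product of the operators $C_q$.

Let $\pi(v)$ be the projection onto a unit vector $v$. The vectors $T_q^*e_\zeta^j$, $\zeta\in\Z_{n_j}^d$, are orthonormal, and
\[
T_q^*G_qT_q=\sum_\zeta g_q(\zeta)\,\pi(T_q^*e_\zeta^j).
\]
The terms whose residues are not represented in $2q$ add up to an operator of norm at most $\delta$. For $\xi\in2q$ we get from \eqref{overlap} that $\|\pi(T_q^*e_\xi^j)-\pi(e_\xi)\|\le\sqrt{dJ\delta}$. So $C_q$ is within $\delta+N\sqrt{dJ\delta}$ of the Fourier multiplier on $\ell^2(\Lambda)$ with symbol $1-g_q1_{2q}$.

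All these symbols take values in $[0,1]$ and are equal to $1$ outside $B_L$. At each point of $B_L$ one of them is at most $d\delta$. There are at most $N$ leaves, and so $\|A-(1-Q_B)\|\lesssim N^3\sqrt\delta$. It follows that $\|\gamma-Q_B\|\lesssim N^3\sqrt\delta$, and by \eqref{markov} the error is at most $\eps$ when $c$ is small enough.

\subsection{Circuits without ancillas}
We turn to Theorem \ref{no ancillas}. We first construct an exact unitary $U$ which diagonalizes $Q_B$. It is a fast Fourier transform from which the unnecessary branches are removed.

At stage $j$ we have a family of active cosets of $\Lambda_j$ in $\Lambda$. Each is labelled by a dyadic frequency cube $q$ of side $n_j$, and the unitary constructed so far sends $e_\xi$, $\xi\in q$, to the plane wave $e_\xi^j$ on this coset. Initially $\Lambda$ is labelled by $\Z_L^d$. If $q$ is contained in $B_L$ or in its complement, we never act on this coset again. Otherwise we apply $F_{n_j}^{\otimes d}$ to it. This splits it into $2^d$ cosets of $\Lambda_{j+1}$, labelled by the children of $q$.

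The process ends when $n_j=1$ at the latest. Then $UQ_BU^*$ is the coordinate projection $D$ onto the union of the final cosets whose cubes lie in $B_L$.

Now we replace every $F_n$ by its approximation from Lemma \ref{splitter} and call the result $\tilde U$. Operators acting on disjoint lines form a direct sum, so $\|\tilde U-U\|\le d\delta\log_2L$. We apply $\tilde U^*$ to the state with correlation matrix $D$. By \eqref{markov} the error is at most $\eps$ if $\delta=c\eps N^{-2}$.

As before, admissibility implies that $O(2^{j(d-1)})$ cosets are split at stage $j$. Each of them costs $O(n_j^d2^j\log L\log\frac1\delta)$ gates. So each of the $\log_2L$ stages costs $O(L^d\log L\log(L/\eps))$ gates, which proves the theorem.

\section{Lower bounds for a Fermi sea}

\subsection{Singular values across a cut}
There is a line parallel to a coordinate axis which meets both the interior of $B$ and the interior of its complement. Otherwise, since $\partial B$ has measure zero, $1_B$ would be almost everywhere constant on almost every such line, and hence almost everywhere constant on $\T^d$. We may assume that it is the first axis.

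Let $P$ be the projection onto the slab $\{0\le x_1<L/2\}$ and put $Z=(1-P)Q_BP$.

\begin{lemma}\label{singular}
There are constants $0<c_1\le\frac17$ and $C_1\ge2$ such that the following holds for large $L$. If $\kappa\ge1$ and $C_1\kappa\le R\le c_1L$, then $Z$ has $\gtrsim L^{d-1}\kappa\log(R/\kappa)$ singular values which are at least $(7R)^{-2}e^{-10\kappa}$. Moreover, $\|Z\|_2^2\gtrsim L^{d-1}\log L$.
\end{lemma}

\begin{proof}
The non-zero singular values of $[P,Q_B]$ are those of $Z$, each repeated twice. The same is true for $(1-Q_B)PQ_B$, so we may work with this operator. It is a direct sum over the lines of $\Z_L^d$ parallel to the first axis.

Let $\chi$ be the indicator of $B_L$ on such a line. A \emph{jump} is a half-integer $\zeta$ with $\chi(\zeta-\frac12)\ne\chi(\zeta+\frac12)$. By our choice of the axis there is $c_0>0$ such that, on $\gtrsim L^{d-1}$ lines, $\chi$ equals $1$ on an arc of length at least $c_0L$ and equals $0$ on another such arc. By admissibility there are $O(L^{d-1})$ jumps on all the lines together. Hence at least half of the chosen lines have at most $C_0$ jumps, for a suitable integer $C_0$. We fix one of them and put $c_1=\min(c_0,\frac17)$.

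Consider the jumps which we meet on the way from the first arc to the second. Their number is odd, and they are at distance at least $R$ from all the other jumps. Put $t_i=\kappa(R/\kappa)^{i/C_0}$ for $0\le i\le C_0$. There are fewer than $C_0$ gaps between consecutive jumps of this set, so some interval $(t_i,t_{i+1}]$ contains the length of none of them. We cut the set at all the gaps longer than $t_{i+1}$. One of the resulting groups has an odd number of elements. Its diameter is less than $r_1=C_0t_i$, and its distance to all the other jumps is at least $r_2=t_{i+1}$. If $\zeta$ is a jump in this group, then
\begin{equation}\label{clean}
\chi(\zeta+z)\ne\chi(\zeta-z')\quad\text{for all half-integers }z,z'\in[r_1,r_2].
\end{equation}
If $C_1$ is large enough, then $\kappa\le r_1<r_2\le R$ and $\log(r_2/3r_1)\gtrsim\log(R/\kappa)$.

For odd $\xi'-\xi$, summing a geometric series gives
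\[
\frac1L\sum_{x=0}^{L/2-1}e^{2\pi i(\xi'-\xi)x/L}=\frac{ie^{-\pi i(\xi'-\xi)/L}}{L\sin(\pi(\xi'-\xi)/L)}.
\]
Together with \eqref{clean}, this shows that up to unimodular row and column factors the part of $(1-Q_B)PQ_B$ on our line has the submatrix
\begin{equation}\label{cauchy}
\left(\frac1{L\sin(\pi(z+z')/L)}\right)_{z,z'\in(\frac12+2\Z)\cap[r_1,r_2]}.
\end{equation}
Its entries are at least $1/(\pi(z+z'))$, so the sum of their squares is $\gtrsim\log(r_2/r_1)$. With $\kappa=1$ and $R=c_1L$ this proves the last assertion.

For the first assertion we choose greedily indices $z_1<\dots<z_n$ of \eqref{cauchy} such that $z_{k+1}\ge e^{1/\kappa}z_k$. Since $r_1\ge\kappa$, we have $z_1\le3r_1$ and $z_{k+1}\le e^{1/\kappa}z_k+2\le e^{3/\kappa}z_k$. Hence $n\gtrsim\kappa\log(R/\kappa)$. Put $\mu_k=\pi z_k/L$. By Cauchy's formula, the principal minor with these indices equals
\[
\prod_k\frac1{L\sin2\mu_k}\prod_{k<l}\left(\frac{\tan\mu_l-\tan\mu_k}{\tan\mu_l+\tan\mu_k}\right)^2.
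\]
We have $L\sin2\mu_k\le7R$ and $\tan\mu_l/\tan\mu_k\ge z_l/z_k\ge e^{(l-k)/\kappa}$. Also,
\[
\sum_{t=1}^\infty\log\coth\frac t{2\kappa}\le2\kappa\int_0^\infty\log\coth u\,du=\frac{\pi^2\kappa}4.
\]
So the minor is at least $(7Re^{5\kappa})^{-n}$. All the singular values of this $n\times n$ matrix are at most $1$, and therefore at least $n/2$ of them are at least $(7Re^{5\kappa})^{-2}$. Passing to a submatrix does not increase the singular values, and it remains to sum over the lines.
\end{proof}

\subsection{Gaussian gates}
We prove the lower bound in Theorem \ref{sharp}. Consider the $L$ cyclic translates of the slab in the first direction. The projection $Q_B$ commutes with translations, so Lemma \ref{singular} applies to each of them. We say that a gate \emph{crosses} a slab if exactly one of its modes lies in it. A gate crosses at most two slabs. It is therefore enough to show that the number $k$ of gates crossing any one slab is $\gtrsim L^{d-1}K\log(2L/K)$.

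Consider the block of $\mathcal G$ between the modes inside and outside the slab, ancillas included. It vanishes initially. A gate which does not cross the slab preserves its rank. A gate $u$ which does cross it changes $\mathcal G$ by $(u-1)\mathcal Gu^*+\mathcal G(u^*-1)$, and this has rank at most $8$. Hence $\rank(1-P)\gamma P\le8k$ at the end of the circuit.

Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $Z$. By \eqref{converse} and the Eckart--Young theorem,
\[
\sum_{i>8k}\sigma_i^2\le4\eps.
\]
Consequently, if $Z$ has at least $2r$ singular values which are at least $\tau$, and $r\tau^2>4\eps$, then $8k\ge r$.

If $\eps\ge L^{-10}$, then $K\lesssim\log L$. We apply Lemma \ref{singular} with $R=L^{1/8}$ and $\kappa=\frac1{100}\log L$. It gives $r\gtrsim L^{d-1}\log^2L$ and $\tau^2=7^{-4}L^{-7/10}$. As $d\ge2$, we have $r\tau^2>2\ge4\eps$ for large $L$.

If $\eps<L^{-10}$, we take $R=c_1L$ and $\kappa=c_2K$ with $c_2=\min(\frac1{100},c_1/C_1)$. Then $r\gtrsim L^{d-1}K\log(2L/K)$. For $\eps>0$ and large $L$ we have
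\[
\tau^2\ge L^{-4}(\eps/L)^{1/5}>\eps^{0.62}>4\eps,
\]
and for $\eps=0$ it is enough that $\tau>0$. This finishes the proof of Theorem \ref{sharp}.

\subsection{Arbitrary gates}
We prove Theorem \ref{any gates}. Again let $k$ gates cross a given slab. Each of them is a sum of at most four products of an operator inside the slab and an operator outside it, both of definite parity. So the final state of all the modes has a Schmidt decomposition
\[
\Psi=\sum_{i\le4^k}\sqrt{p_i}\,\Psi_i,\qquad\sum p_i=1,
\]
where each $\Psi_i$ is a normalized product of two vectors of definite parity.

Let $\lambda$ be the largest eigenvalue of the reduced state of $\psi_B$ in the slab. It is also the largest squared overlap of $\psi_B$ with a product vector. If $\mu_i$ are the eigenvalues of $PQ_BP$, then
\[
\lambda=\prod_i\max(\mu_i,1-\mu_i)\le\exp\Big(-\sum_i\mu_i(1-\mu_i)\Big)=e^{-\|Z\|_2^2}.
\]
After the ancillas are discarded, each $\Psi_i$ becomes a mixture of product vectors. So if $\Pi$ is the projection of the original modes onto $\psi_B$, then $\|\Pi\Psi_i\|^2\le\lambda$. By the Cauchy--Schwarz inequality,
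\[
\tfrac12\le\|\Pi\Psi\|^2\le4^k\lambda.
\]
Lemma \ref{singular} now gives $k\gtrsim L^{d-1}\log L$, and we sum over the $L$ slabs.

\section{General Hamiltonians}
In this section we prove Theorem \ref{general} and Corollary \ref{energy}. Put $\Theta=\sign h=1-2Q$. For a subspace $E$ we write $P_E$ for the projection onto it, and for a cube $X\subset\Lambda$ we write $P_X$ for the projection onto its modes. Let
\[
\delta_0=\left(\frac{\eps}{sN^5}\right)^{1/2},\qquad\delta_j=4^{dj}\delta_0,
\]
so that $\delta_j^2\le\eps/(sN)$ whenever $2^j\le L$.

If $X$ is a dyadic cube of side $2^j$, then $\rank[P_X,h]\lesssim2^{j(d-1)}$. By \eqref{newman}, the odd rational function
\[
f(t)=\frac{\phi(t)-\phi(-t)}{\phi(t)+\phi(-t)}
\]
satisfies $\|f(h)-\Theta\|\le3^{1-m}$. We choose $m\lesssim\log(L/\eps)$ with $3^{1-m}\le\delta_0/2$. It then follows from \eqref{bezout} that
\begin{equation}\label{count}
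\#\{i:\sigma_i((1-P_X)\Theta P_X)>\delta_0/2\}\lesssim2^{j(d-1)}M.
\end{equation}

\subsection{A basis adapted to the cubes}
Going up from single sites to $\Lambda$, we attach to every dyadic cube $X$ three subspaces $E'_X=G_X\oplus E_X$ of $\ell^2(X;\Cm^s)$. For a single site $E'_X$ is the whole space $\Cm^s$. For a larger cube $E'_X$ is the sum of the spaces $E_Y$ over its children $Y$.

Let $X$ have side $2^j$ and let $A_X$ be the compression of $\Theta$ to $E'_X$. We define $G_X$ as the span of the eigenvectors of $A_X$ whose eigenvalues satisfy $1-\lambda^2\le\delta_j^2$, and $E_X$ as the span of the other eigenvectors. By induction,
\begin{equation}\label{decomposition}
\ell^2(X;\Cm^s)=E'_X\oplus\bigoplus_{Y\subsetneq X}G_Y.
\end{equation}

Since $\Theta^2=1$, for $v\in E'_X$ we have
\[
\|(1-P_{E'_X})\Theta v\|^2=\langle(1-A_X^2)v,v\rangle.
\]
The space $G_X$ is invariant under $A_X$, and so $\|(1-P_{G_X})\Theta P_{G_X}\|\le\delta_j$. We apply the adjoint of this bound to each cube $Y\subsetneq X$. There are $2^{di}$ such cubes of side $2^{j-i}$, and all the spaces $G_Y$ are orthogonal to $E'_X$. Hence for a unit vector $v\in E_X$,
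\[
\sum_{Y\subsetneq X}\|P_{G_Y}\Theta v\|^2\le\sum_{i=1}^j2^{di}\delta_{j-i}^2\le\frac{\delta_j^2}7.
\]
On the other hand $\|(1-P_{E'_X})\Theta v\|^2>\delta_j^2$. By \eqref{decomposition} we conclude that
\[
\|(1-P_X)\Theta v\|^2>\tfrac67\delta_j^2>(\delta_0/2)^2.
\]
For $X=\Lambda$ this means that $E_\Lambda=0$. In general, the max-min principle and \eqref{count} give $\dim E_X\lesssim2^{j(d-1)}M$, and therefore
\begin{equation}\label{dimension}
\dim E'_X\lesssim2^{j(d-1)}M.
\end{equation}

In each $G_X$ we choose an orthonormal basis of eigenvectors of $A_X$. Together they form an orthonormal basis of $\ell^2(\Lambda;\Cm^s)$. We occupy those basis vectors $v$ for which $\lambda_v=\langle\Theta v,v\rangle$ is negative. For this Slater determinant
\[
\nu=\sum_v\frac{1-|\lambda_v|}2\le\sum_v(1-\lambda_v^2)\le\eps,
\]
so by \eqref{markov} it approximates the ground state with error at most $\eps$.

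\subsection{The circuit}
It remains to find a product of rotations which maps every basis vector $v$ to a single mode; its inverse is the required circuit. The modes of a cube $X$ of side $2^j$ form a product of $d+1$ paths. We fix a path which visits each of them once.

We treat the cubes in the order of increasing size and maintain the following property. After $X$ has been treated, the basis vectors of all $G_Y$, $Y\subseteq X$, have been mapped to single modes of $X$, and $E_X$ has been mapped onto the first $\dim E_X$ modes of the path.

When we come to $X$, the space $E'_X$ occupies $m_X=\dim E'_X$ modes, which we call active. First we move them to the beginning of the path of $X$. By \cite{ACG} this can be done with $O(2^j)$ layers of transpositions. We delete every transposition which involves no active mode, as this does not affect the motion of the active ones. At most $O(m_X2^j)$ transpositions remain, and the other modes are merely permuted. Then we apply a unitary to the first $m_X$ modes which separates $E_X$ from the basis vectors of $G_X$. This takes $O(m_X^2)$ rotations in depth $O(m_X)$.

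By \eqref{dimension} the total number of gates is
\[
\lesssim\sum_{j=0}^{\log_2L}L^d2^{-jd}\left(2^{2j(d-1)}M^2+2^{jd}M\right)\lesssim L^dM^2\sum_{j=0}^{\log_2L}2^{j(d-2)}.
\]
This is $O(L^2M^2\log L)$ for $d=2$ and $O(L^{2d-2}M^2)$ for $d\ge3$. Cubes of equal size are treated in parallel, so for $d=2$ the depth is $\lesssim\sum_j2^jM\lesssim LM$. Theorem \ref{general} is proved.

\begin{proof}[Proof of Corollary \ref{energy}]
The operator $h$ has $n=sN$ eigenvalues. So there is $\mu\in[0,\frac\eps{4n}]$ at distance at least $\frac\eps{8n(n+1)}$ from all of them. The energy of the ground state of $h-\mu$, measured with $H$, exceeds the minimum by at most $n\mu\le\eps/4$. We prepare this state with error $\eps'=(\eps/4n)^2$ by applying Theorem \ref{general} to $(h-\mu)/2$, for which $M\lesssim\log^2(L/\eps)$. The error changes the energy by at most $2\|H\|\sqrt{\eps'}\le\eps/2$.
\end{proof}

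\section{One-dimensional circuits}
In this section we prove Lemmas \ref{filters} and \ref{splitter}. By $S$ we denote the cyclic shift $Sf(y)=f(y+1)$. It is a product of transpositions of consecutive modes, one for each edge of the path.

\subsection{Short filters}
The construction is the classical one of Daubechies filters and their lattice factorization \cite{Daubechies,Vaidyanathan}. We include it to keep track of the number of rotations.

Let $u,v$ be polynomials of degree at most $m$ with $|u|^2+|v|^2=1$ on the unit circle. On the circle,
\[
E(z)=\begin{pmatrix}u&v\\-z^m\bar v&z^m\bar u\end{pmatrix}=\sum_{k=0}^mE_kz^k
\]
is a unitary matrix polynomial. We claim that $E(S)$, acting on two chains of length at most $n$, is a product of $O((m+1)n)$ rotations.

For any unitary matrix polynomial of degree $m\ge1$ we have $E_0^*E_m=0$. If $\Pi$ is the projection onto the range of $E_m$, then $(1-\Pi+\bar z\Pi)E$ is a unitary matrix polynomial of lower degree. So $E$ is a product of a constant unitary and at most $m$ factors of the form $1-\Pi+z\Pi$. After a constant change of basis each factor shifts some of the two chains, and this proves the claim.

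Given $0<\alpha<\beta<\pi$ and an odd $m$, put $t=\frac12(\cos^2\frac\alpha2+\cos^2\frac\beta2)$ and
\[
p(\omega)=\sum_{k>tm}\binom mk\left(\cos^2\frac\omega2\right)^k\left(\sin^2\frac\omega2\right)^{m-k}.
\]
This is a trigonometric polynomial of degree at most $m$ with values in $[0,1]$. By Hoeffding's inequality we can choose $m\lesssim_{\alpha,\beta}\log\frac1\delta$ so that $p\ge1-\delta$ for $|\omega|\le\alpha$ and $p\le\delta$ for $\beta\le|\omega|\le\pi$. Put $\omega_0=2\pi\theta/n$.

For part (2) of Lemma \ref{filters} we take $\alpha=\pi/4$ and $\beta=\pi/2$. By the Fej\'er--Riesz theorem there are polynomials $u,v$ of degree at most $m$ with $|u(e^{i\omega})|^2=p(\omega-\omega_0)$ and $|u|^2+|v|^2=1$. Then $V=E(S)$ has the required properties.

For part (1) we take $\alpha=\pi/4$ and $\beta=3\pi/4$. Then $t=\frac12$, and so $p(\omega)+p(\omega+\pi)=1$. By the Fej\'er--Riesz theorem we can write $p(\omega-\omega_0)=|w(e^{i\omega})|^2$, and we split
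\[
w(z)=\frac{u(z^2)+zv(z^2)}{\sqrt2}.
\]
On the circle $|u(z^2)|^2+|v(z^2)|^2=|w(z)|^2+|w(-z)|^2=1$. Let $W=E(S)$, where the two chains are the even and the odd sites. With $\omega=2\pi\xi/n$ we have
\begin{equation}\label{polyphase}
e_\xi=2^{-1/2}(e'_\xi,e^{i\omega}e'_\xi),\qquad Se'_\xi=e^{2i\omega}e'_\xi.
\end{equation}
Hence the even part of $We_\xi$ is $w(e^{i\omega})e'_\xi$, as required.

\subsection{The ideal filter}
We need a known property of rank structured unitary matrices, cf.\ \cite{DVB}. Let $P_k$ be the projection onto the first $k$ coordinates of $\Cm^n$.

\begin{lemma}\label{sweep}
Let $r\ge1$ and let $U$ be a unitary on $\Cm^n$ such that $\rank(1-P_k)UP_k\le r$ for all $k\ge2r$. Then $U$ is a product of $O(nr)$ rotations of consecutive coordinates.
\end{lemma}

\begin{proof}
For $n\le2r$ the general bound $O(n^2)$ suffices. Otherwise, the vectors in the range of $P_{2r}$ which $U$ maps into this range form a subspace of dimension at least $r$. Hence there are unitaries $u,v$ acting on the first $2r$ coordinates such that $uUv=1_r\oplus U'$. They cost $O(r^2)$ rotations and commute with $P_k$ for $k\ge2r$. So $U'$ again satisfies the hypothesis, and we finish in at most $n/r$ steps.
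\end{proof}

\begin{proof}[Proof of Lemma \ref{splitter}]
Let $D$ be the multiplier on $\Z_{n/2}$ defined by $De'_\zeta=e^{-2\pi i\zeta/n}e'_\zeta$ for $0\le\zeta<n/2$. By \eqref{polyphase}, the unitary $F_n$ is obtained by applying $D$ to the odd sites and then the matrix $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ to each pair of sites $(2y,2y+1)$. So it is enough to approximate $D$.

Take $\phi$ from \eqref{newman} with $\Delta=\sin(\pi/n)$, and choose $m\lesssim\log\frac1\delta$ with $2\cdot3^{-m}\le\delta$. For $w=e^{i\omega}$ put
\[
\beta(w)=\frac{\cos\omega}{1+\sin\omega}\cdot\frac{\phi(-\sin\omega)}{\phi(\sin\omega)},\qquad g(w)=\frac{1+i\beta(w)}{1-i\beta(w)}.
\]
These are rational functions of $w$ of degree $O(m\log n)$. The function $\beta$ is real on the circle and satisfies $\beta(-w)=-1/\beta(w)$. So $g$ is odd and unimodular on the circle. Consequently $g(w)/w=f(w^2)$ for a rational function $f$ of degree $O(m\log n)$ which is unimodular on the circle. By \eqref{newman}, for $\pi/n\le\omega\le\pi-\pi/n$ we have
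\[
|g(w)-1|\le2|\beta(w)|\le\delta.
\]

For $0\le\zeta<n/2$ the number $\omega=2\pi(\zeta+\frac12)/n$ lies in this range, and $w^2$ is the eigenvalue of $e^{2\pi i/n}S$ on $e'_\zeta$. Therefore the unitary
\[
U=e^{\pi i/n}f(e^{2\pi i/n}S)
\]
satisfies $Ue'_\zeta=g(w)De'_\zeta$, which gives $\|U-D\|\le\delta$. Since $\rank[P_k,S]\le2$, we get from \eqref{bezout} that $\rank[P_k,U]\lesssim m\log n$ for all $k$. It remains to apply Lemma \ref{sweep}.
\end{proof}

\end{document}
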